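# Landauer conductance of a Dirac cone in an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single cone of graphene, or the surface of a topological insulator, is modelled by the massless Dirac operator in the plane. Without a potential, its Landauer conductivity at the Dirac point is $e^2/\pi h$. Field theory and numerics predict that electrostatic disorder raises this value and never produces an insulator.

We prove both statements for finite samples with ideal contacts along the whole boundary. For every simply connected Lipschitz sample and every bounded real potential, the conductivity tensor satisfies $\sqrt{\det\sigma}\ge e^2/\pi h$. Its average over directions is strictly larger than $e^2/\pi h$ unless the potential vanishes. We also obtain a lower bound for a two-terminal conductance that is independent of the size of the sample and of the strength of the disorder.

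## 1. Introduction

### 1.1. Background

The scaling theory of localization [AALR] asks how the conductance of a disordered sample changes as the sample grows. For Schrödinger operators in the plane it predicts decay to zero.

The Dirac operator is expected to behave differently. Katsnelson [K] and Tworzydło, Trauzettel, Titov, Rycerz and Beenakker [T+] found that a clean cone has Landauer conductivity $e^2/\pi h$, and conformal maps extend this to other shapes [KG, RRW]. Titov [Ti] found that impurities assist the transport. Ostrovsky–Gornyi–Mirlin [OGM] and Ryu–Mudry–Obuse–Furusaki [RMOF] predicted that a $\mathbb Z/2$ topological term prevents localization. The simulations of [BTBB, NKR] show the conductivity increasing with disorder and with size.

On the rigorous side, index theory excludes localization criteria for topological boundary states in infinite volume; see [PS] and, for the relevant $\mathbb Z/2$ index, [SB]. For finite samples, a parity argument gives one perfectly conducting channel on a cylinder with a suitable periodicity condition [AnSu, Ba]. Neither compares a disordered sample with a clean one. The problem we address is whether a potential can lower the Landauer conductivity of a cone, or make its conductance tend to zero.

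Let $\Omega\subset\mathbb C$ be a bounded, simply connected Lipschitz domain, and let $v\in L^\infty(\Omega)$ be real. The Fermi energy is included in $v$. The equation
$$(-i\sigma_1\partial_x-i\sigma_2\partial_y+v)\psi=0$$
defines a unitary *scattering matrix* $S$ on $L^2(\partial\Omega)$, constructed in Section 2. We measure conductance in units of $e^2/h$, and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

The Landauer transmission between disjoint contacts $I,J\subset\partial\Omega$ is
$$T(I,J)=\|\chi_JS\chi_I\|_2^2 .$$
If contacts $I_j$ covering the boundary are held at voltages $f_j$, Büttiker's formula [Bü] gives the dissipated power as $\frac12\sum_{j,k}T(I_j,I_k)(f_j-f_k)^2$. For a general boundary voltage $f$, this expression is
$$\mathcal P(f)=\tfrac12\|[f,S]\|_2^2 .$$
The *conductivity tensor* is the symmetric matrix $\sigma$ that describes the response to a uniform field $\xi\in\mathbb R^2$:
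$$\mathcal P(\xi_1x+\xi_2y)=|\Omega|\,\xi\cdot\sigma\xi .$$

**Theorem 1.1.** *For all $\Omega$ and $v$ as above, $\sigma$ is finite and*
$$\tfrac12\operatorname{tr}\sigma\ \ge\ \sqrt{\det\sigma}\ \ge\ \frac1\pi .$$
*If $v=0$, then $\sigma=\pi^{-1}\mathrm{Id}$. If $v$ is not zero almost everywhere, then $\frac12\operatorname{tr}\sigma>1/\pi$.*

No averaging over the potential is involved. The inequality is a case of the following isoperimetric statement.

**Theorem 1.2.** *Let $f,g$ be real Lipschitz functions on $\partial\Omega$. Let $O$ be the set of points of $\mathbb C$, off the curve $f+ig$, about which this curve has odd winding number. Then*
$$\mathcal P(f)+\mathcal P(g)\ \ge\ \frac2\pi\,|O| .$$

### 1.2. The mod 2 index

Time reversal makes $S$ skew-symmetric. This is the continuum form of the fact used in [Ba], and topological invariants of scattering matrices are studied in [FHA].

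For $u=f+ig$ we consider the family of skew-symmetric operators
$$(u-\lambda)S+S(u-\lambda),\qquad \lambda\in\mathbb C .$$
Off the curve they are Fredholm. Their mod 2 index, in the sense of Atiyah and Singer [AS], does not depend on $v$, and it is nonzero on $O$. Every point of $O$ is therefore an eigenvalue of $\frac12(u+S^*uS)$.

A mod 2 index has no trace formula, so it does not bound a norm directly. We compress to the span of the eigenvectors. The compression has a positive *integer* index on $O$, to which the Helton–Howe formula applies. This step belongs to the circle of ideas around the Berger–Shaw inequality [BS, V].

### 1.3. Two terminals

The same index forces transmission over distances comparable to the size of the sample.

**Theorem 1.3.** *Divide $\partial\Omega$ into any twelve consecutive arcs. For every $v$, there are two non-adjacent arcs $I,J$ with*
$$T(I,J)\ \ge\ \|\chi_JS\chi_I\|^2\ \ge\ \frac1{1100}.$$

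Now take a disk of radius $R$. Put one contact on an arc of $30^\circ$ and the other on the opposite arc of $270^\circ$, and close the two remaining arcs by reflecting walls. The local reflecting boundary conditions form a circle, parameterized by an angle $\phi$, which contains the infinite-mass condition of [BM]. Let $G_R(\phi)$ be the two-terminal conductance, defined in Section 6.

**Corollary 1.4.** *Let $v$ be a locally bounded real random field whose law is invariant under rotations about the origin. For every $R>0$,*
$$\mathbb E\int_0^{2\pi}G_R(\phi)\,\frac{d\phi}{2\pi}\ \ge\ \frac1{6600},$$
*and the conductivity tensor of the disk satisfies $\mathbb E\,\sigma_{11}\ge1/\pi$.*

### 1.4. Further directions

The simulations in [BTBB, NKR] suggest that the conductivity grows logarithmically with the size of the sample. We do not prove this. We also do not treat the wide rectangle with two contacts and a fixed side condition, which is the geometry of those simulations. The constant in Theorems 1.1 and 1.2 is sharp; those in Theorem 1.3 and Corollary 1.4 are not.

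### 1.5. Organization

Section 2 constructs the scattering matrix. Section 3 proves Theorem 1.2 and the inequalities in Theorem 1.1, and Section 4 treats the case of equality. Section 5 contains examples. Theorem 1.3 and Corollary 1.4 are proved in Section 6.

## 2. The scattering matrix

### 2.1. Notation and main statement

Put $H_0=-i\sigma_1\partial_x-i\sigma_2\partial_y$ and $z=x+iy$. The equation $(H_0+v)\psi=0$ reads
$$2i\,\bar\partial\psi_1=v\psi_2,\qquad 2i\,\partial\psi_2=v\psi_1 .\tag{2.1}$$
Let $n$ be the outward unit normal, regarded as a complex number. The incoming and outgoing amplitudes on the boundary are
$$a(\psi)=\frac{n\psi_1-\psi_2}{\sqrt2},\qquad b(\psi)=\frac{n\psi_1+\psi_2}{\sqrt2}.$$
The outward current is $|b|^2-|a|^2$. An ideal contact, the limit of a heavily doped lead as in [T+], prescribes $a$ and absorbs $b$. The scattering matrix is the map $a\mapsto b$.

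We reduce to the unit disk $\mathbb D$, with boundary $\mathbb T$. Let $\Phi:\mathbb D\to\Omega$ be a Riemann map. Since $\Omega$ is a quasidisk, $\Phi$ extends to a quasiconformal homeomorphism of the plane. Hence $\Phi'\in L^p(\mathbb D)$ for some $p>2$ [AIM]. The substitution
$$\tilde\psi=\Big((\Phi')^{1/2}\,\psi_1\circ\Phi,\ \overline{(\Phi')^{1/2}}\,\psi_2\circ\Phi\Big),\qquad \tilde v=|\Phi'|\,v\circ\Phi$$
preserves (2.1). It transforms both amplitudes by the map
$$\alpha\mapsto\overline{(\Phi')^{1/2}}\,\alpha\circ\Phi .$$
This map is unitary from $L^2(\partial\Omega)$ to $L^2(\mathbb T)$, and it takes multiplication by $f$ to multiplication by $f\circ\Phi$. Solutions on $\Omega$ and their boundary values are understood through this substitution.

From now on we work on $\mathbb D$, where $n=z$, with a real potential $v\in L^p(\mathbb D)$ and $2<p<4$. Inner products are antilinear in the first variable.

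Let $\Pi_+$ and $\Pi_-$ be the projections of $L^2(\mathbb T)$ onto the spans of the $z^k$ with $k\ge1$ and $k\le0$, respectively. Put
$$S_0=\Pi_+-\Pi_-,\qquad C\alpha=z\bar\alpha,\qquad L^\top=CL^*C .$$
Here $C$ is an antiunitary involution, and $L\mapsto L^\top$ is linear and reverses products. Multiplication operators satisfy $u^\top=u$. Since $Cz^k=z^{1-k}$, we have $S_0^\top=-S_0$.

The space $\mathcal S$ in the next statement is defined in Section 2.2.

**Proposition 2.1.** *For each $\alpha\in L^2(\mathbb T)$ there is a unique solution $\Psi\alpha\in\mathcal S$ of (2.1) with $a(\Psi\alpha)=\alpha$. The map $\Psi:L^2(\mathbb T)\to L^4(\mathbb D)$ is bounded. The operator $S\alpha=b(\Psi\alpha)$ has the following properties.*

1. *$S$ is unitary.*
2. *$S^\top=-S$.*
3. *$S-S_0$ is Hilbert–Schmidt.*

### 2.2. The free operator

For $\alpha=\sum\alpha_kz^k$, put
$$K\alpha=\sqrt2\Big(\sum_{k\ge1}\alpha_kz^{k-1},\ -\sum_{k\le0}\alpha_k\bar z^{-k}\Big).$$
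Then
$$H_0K\alpha=0,\qquad a(K\alpha)=\alpha,\qquad b(K\alpha)=S_0\alpha .$$
By Carleman's inequality $H^2\subset L^4(\mathbb D)$, the map $K:L^2(\mathbb T)\to L^4(\mathbb D)$ is bounded.

If $4/3<r<2$, then the inclusion $W^{1,r}(\mathbb D)\to L^4(\mathbb D)$ and the trace $W^{1,r}(\mathbb D)\to L^2(\mathbb T)$ are compact. For $F\in L^r(\mathbb D)$, let $\mathcal GF\in W^{1,r}(\mathbb D)$ be its convolution with the fundamental solution of $H_0$. Put
$$\mathcal RF=\mathcal GF-Ka(\mathcal GF).$$
Then $H_0\mathcal RF=F$ and $a(\mathcal RF)=0$, and $\mathcal R:L^r\to L^4$ is compact.

Define $q\in(4/3,2)$ by $1/q=1/p+1/4$, so that $v$ maps $L^4$ to $L^q$. Put
$$\mathcal S=KL^2(\mathbb T)+W^{1,q}(\mathbb D).$$
A holomorphic function in $W^{1,q}$ belongs to $H^2$, and likewise for its conjugate. It follows that every $\psi\in\mathcal S$ satisfies
$$\psi=Ka(\psi)+\mathcal RH_0\psi .\tag{2.2}$$
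Green's formula extends by density to all $\varphi,\psi\in\mathcal S$:
$$\langle\varphi,H_0\psi\rangle-\langle H_0\varphi,\psi\rangle=-i\big(\langle b(\varphi),b(\psi)\rangle-\langle a(\varphi),a(\psi)\rangle\big).\tag{2.3}$$

### 2.3. Proof of Proposition 2.1

By (2.2), we have to solve
$$(1+\mathcal Rv)\psi=K\alpha\tag{2.4}$$
in $L^4$. Since $\mathcal Rv$ is compact, it suffices to prove uniqueness.

For any solution of (2.1), formula (2.3) gives $\|b(\psi)\|=\|a(\psi)\|$, because $v$ is real. If $a(\psi)=0$, the whole boundary value of $\psi$ therefore vanishes. By (2.3), the extension of $\psi$ by zero solves (2.1) on $\mathbb C$, with $v$ also extended by zero. Since $p>2$, elliptic bootstrapping puts it in $W^{1,p}$.

The vector $w=(\psi_1,\bar\psi_2)$ then solves $\bar\partial w=Aw$, where $A\in L^p$ is real linear. By the Carleman similarity principle [MS, §2.3], such a solution is zero if it vanishes on an open set. So $\psi=0$. This proves existence, uniqueness and boundedness, and shows that $S$ is an isometry.

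If $\psi$ solves (2.1), so does $\psi'=(\bar\psi_2,-\bar\psi_1)$, and
$$a(\psi')=Cb(\psi),\qquad b(\psi')=-Ca(\psi).$$
Thus $SCS=-C$. Hence $S$ is onto and $CS^*C=-S$, which proves (1) and (2).

For (3), put $v_1=|v|^{1/2}$ and $v_2=\operatorname{sgn}(v)\,v_1$. Apply (2.3) to $K\alpha'$ and $\Psi\alpha$. This gives
$$S_0S-1=-i\,(v_2K)^*(v_1\Psi).\tag{2.5}$$
We show that both factors, as operators between $L^2$ spaces, lie in the Schatten class of order 4.

The kernel of $KK^*$ is diagonal, with entries $1/\pi(1-z\bar w)$ and its conjugate. Therefore
$$\|v_1KK^*v_1\|_2^2=\frac2{\pi^2}\iint\frac{|v(z)|\,|v(w)|}{|1-z\bar w|^2}\,dz\,dw .$$
This is finite, because the kernel $|1-z\bar w|^{-2}$ is bounded on $L^2(\mathbb D)$ [FR]. So $v_1K$ and $v_2K$ lie in the required class.

Next, (2.4) gives
$$(1+v_1\mathcal Rv_2)\,v_1\Psi=v_1K .$$
The factor $v_2$ maps $L^2$ to $L^r$ with $1/r=1/2+1/(2p)$, and this $r$ lies in $(4/3,2)$. The factor $v_1$ maps $L^4$ to $L^2$. So $v_1\mathcal Rv_2$ is compact on $L^2$, and $1+v_1\mathcal Rv_2$ has a left inverse modulo finite rank operators. Hence $v_1\Psi$ lies in the same class. By (2.5), $S-S_0$ is Hilbert–Schmidt. ∎

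### 2.4. The power in the free case

Counting matrix entries in the basis $z^k$ gives
$$\|[f,S_0]\|_2^2=4\sum_k|k|\,|f_k|^2=\frac2\pi\int_{\mathbb D}|\nabla\tilde f|^2,\tag{2.6}$$
where $\tilde f$ is the harmonic extension of $f$. The last integral is conformally invariant. So for $v=0$ we have
$$\mathcal P(f)=\frac1\pi\int_\Omega|\nabla\tilde f|^2,$$
and in particular $\sigma=\pi^{-1}\mathrm{Id}$.

For general $v$, Proposition 2.1(3) and (2.6) show that $\mathcal P(f)<\infty$ for every Lipschitz function $f$ on $\partial\Omega$.

## 3. The area inequality

### 3.1. Parity

**Lemma 3.1.** *Let $u:\mathbb T\to\mathbb C\setminus\{0\}$ be continuous, with odd winding number about $0$. Then $uS+Su$ has a nonzero kernel.*

*Proof.* Suppose that $L$ is Fredholm and $L^\top=-L$. Then $\langle C\alpha,L\alpha'\rangle$ is an alternating bilinear form with radical $\ker L$. Every nearby alternating form is nondegenerate on $(\ker L)^\perp$. Its radical is therefore the radical of an alternating form on a space of dimension $\dim\ker L$. So $\dim\ker L$ mod 2 is locally constant among such operators, as in [AS].

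The commutator $[u,S_0]$ is compact, since $u$ is continuous. Hence $uS+Su$ differs from the invertible operator $2uS_0$ by a compact operator. It is skew-symmetric by Proposition 2.1(2).

Both properties persist along the segment from $S$ to $S_0$. They also persist along a homotopy of nonvanishing functions from $u$ to $z^m$, where $m$ is the winding number. At the end we have
$$z^mS_0+S_0z^m=2\,(\Pi_+z^m\Pi_+-\Pi_-z^m\Pi_-),$$
whose kernel has dimension $|m|$. This is odd. ∎

### 3.2. Eigenvalues of perturbed normal operators

We use the following published result.

**Theorem 3.2** (Helton–Howe [HH], Carey–Pincus [CP]). *Let $A$ be a bounded operator on a Hilbert space. Suppose that $AA^*-A^*A$ is trace class and that the essential spectrum of $A$ has area zero. Then*
$$\operatorname{Tr}(AA^*-A^*A)=\frac1\pi\int_{\mathbb C}\operatorname{ind}(A-\lambda)\,d^2\lambda .$$

**Lemma 3.3.** *Let $U$ be a bounded normal operator whose spectrum has area zero, and let $B$ be Hilbert–Schmidt. Let $O$ be an open set, disjoint from the spectrum of $U$, all of whose points are eigenvalues of $U+B$. Then*
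$$|O|\le\pi\|B\|_2^2 .$$
*If equality holds, there are complementary orthogonal projections $P,Q$ with $PUQ=0$ and $B=-QUP$.*

*Proof.* Choose a dense sequence $\lambda_1,\lambda_2,\dots$ in $O$, and eigenvectors $e_j$ of $U+B$ with eigenvalues $\lambda_j$. Let $P_m$ be the projection onto the span of $e_1,\dots,e_m$. Let $P$ be the strong limit of the $P_m$, and put $Q=1-P$. These subspaces are invariant under $U+B$, so
$$(1-P_m)UP_m=-(1-P_m)BP_m,\qquad QUP=-QBP .$$

Since $U$ is normal and $P_m$ has finite rank,
$$\|P_mU(1-P_m)\|_2=\|(1-P_m)UP_m\|_2\le\|B\|_2 .$$
By Fatou's lemma, $PUQ$ is Hilbert–Schmidt.

Let $A=PUP$, acting on the range of $P$. Normality of $U$ gives
$$AA^*-A^*A=(QUP)^*(QUP)-(PUQ)(PUQ)^*,$$
which is trace class. Since $[P,U]$ is compact, $A-\lambda$ is Fredholm whenever $\lambda$ is outside the spectrum of $U$. Its index equals that of $A'-\lambda$, where $A'=A+PBP$ is the restriction of $U+B$.

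Suppose that $\lambda$ is outside the spectrum of $U$ and is not one of the $\lambda_j$. The range of $A'-\lambda$ is closed and contains every $e_j$. So this operator is onto, and its index is nonnegative.

If moreover $\lambda\in O$, the index is positive. Otherwise $A'-\lambda$ would be invertible, whereas $\lambda$ is a limit of eigenvalues of $A'$.

Theorem 3.2 now gives
$$\frac{|O|}\pi\ \le\ \|QUP\|_2^2-\|PUQ\|_2^2\ \le\ \|QBP\|_2^2\ \le\ \|B\|_2^2 .$$
Equality forces $PUQ=0$ and $B=QBP=-QUP$. ∎

### 3.3. Proof of Theorem 1.2

Let $U$ be multiplication by $(f+ig)\circ\Phi$. Its spectrum is a rectifiable curve, and so has area zero. Put
$$B=\tfrac12(S^*US-U)=\tfrac12S^*[U,S].$$
This operator is Hilbert–Schmidt by Section 2.4, and
$$2S(U+B-\lambda)=(U-\lambda)S+S(U-\lambda).$$
By Lemma 3.1, every $\lambda\in O$ is an eigenvalue of $U+B$. Lemma 3.3 gives
$$\|[f+ig,S]\|_2^2\ \ge\ \frac4\pi|O| .\tag{3.1}$$
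The same inequality holds for $f-ig$, whose odd set is the mirror image of $O$. By the parallelogram law, the two left sides add up to $4\mathcal P(f)+4\mathcal P(g)$. ∎

*Proof of the inequalities in Theorem 1.1.* Let $M\in SL_2(\mathbb R)$, and take $(f,g)$ to be the restriction to $\partial\Omega$ of the linear map $M$. Then $O=M\Omega$ has area $|\Omega|$. Theorem 1.2 gives
$$\operatorname{tr}(M\sigma M^t)\ge\frac2\pi .$$
The infimum of the left side over $M$ is $2\sqrt{\det\sigma}$. The other inequality is that of the arithmetic and geometric means. ∎

## 4. The case of equality

The last assertion of Theorem 1.1 follows from the two propositions below.

**Proposition 4.1.** *If $\frac12\operatorname{tr}\sigma=1/\pi$, then $S=S_0$.*

*Proof.* Under this assumption, (3.1) is an equality for $f+ig=x+iy$. Here $U$ is multiplication by $\Phi$. Take $P,Q$ from Lemma 3.3, and put $\Sigma=Q-P$. Then
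$$S^*US=U+2B=PUP+QUQ-QUP=\Sigma U\Sigma ,$$
so the unitary $S\Sigma$ commutes with $U$. As $\Phi$ is injective on $\mathbb T$, the commutant of $U$ is $L^\infty(\mathbb T)$. Thus $S=w\Sigma$ for a unimodular function $w$.

Since $PUQ=0$, the range of $Q$ is invariant under multiplication by $\Phi$. By Mergelyan's theorem, $\Phi^{-1}$ is a uniform limit of polynomials on $\overline\Omega$. The range of $Q$ is therefore invariant under multiplication by $z$.

The projection $Q$ is not a multiplication operator, since $QUP=-B\ne0$. By the Beurling–Helson theorem [He], its range is $\vartheta\operatorname{ran}\Pi_+$ for some unimodular function $\vartheta$. Hence
$$S=w\vartheta S_0\bar\vartheta .$$

As $k\to+\infty$, the operators $z^{-k}S_0z^k$ converge strongly to $1$. So do the $z^{-k}Sz^k$, because $S-S_0$ is compact. The displayed formula then gives $w=1$.

Skew-symmetry of $S$ now says that $\bar\vartheta S_0\vartheta=\vartheta S_0\bar\vartheta$. So $\vartheta^2$ commutes with $S_0$, and is constant by (2.6). We may assume that $\vartheta$ takes the values $\pm1$.

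The operator $[\vartheta,S_0]=(S-S_0)\vartheta$ is Hilbert–Schmidt, so $\vartheta\in H^{1/2}(\mathbb T)$ by (2.6). A two-valued function in $H^{1/2}$ is constant. Indeed, if $\vartheta_h$ denotes its rotation through the angle $h$, then a nonconstant $\vartheta$ satisfies
$$\|\vartheta_h-\vartheta\|_{L^2}^2=2\|\vartheta_h-\vartheta\|_{L^1}\ge c|h|$$
for small $h$, by subadditivity of the $L^1$ norm of the difference. The integral $\int h^{-2}\|\vartheta_h-\vartheta\|_{L^2}^2\,dh$ then diverges. We conclude that $S=S_0$. ∎

The next proof uses the exponentially growing solutions of Beals and Coifman [BC].

**Proposition 4.2.** *If $S=S_0$, then $v=0$ almost everywhere.*

*Proof.* For $k\in\mathbb C$, let $\psi^k$ be the solution of (2.1) with the same incoming amplitude as the free solution $(e^{ikz},0)$. Put
$$m=(m_1,m_2)=e^{-ikz}\psi^k,\qquad \epsilon_k=e^{i(kz+\bar k\bar z)} .$$
The function $k\mapsto m$ is entire, with values in $L^4(\mathbb D)$.

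Since $S=S_0$, the two solutions have the same boundary values. So $m_1-1$ and $m_2$, extended by zero, satisfy
$$2i\,\bar\partial(m_1-1)=v\,m_2,\qquad 2i\,\partial(\epsilon_km_2)=v\,\epsilon_km_1$$
on $\mathbb C$.

Let $N=(2i)^{-1}\bar\partial^{-1}v$ and $N'=(2i)^{-1}\partial^{-1}v$, where the inverses are the Cauchy transforms. Both operators are compact on $L^4(\mathbb D)$, by Section 2.2. Since the extended functions have compact support,
$$m_1=1+N\bar\epsilon_kN'\epsilon_km_1,\qquad m_2=\bar\epsilon_kN'\epsilon_km_1 .$$

The functions $\epsilon_k$ and $\bar\epsilon_k$ are unimodular. By the Riemann–Lebesgue lemma they tend to zero in the weak operator topology as $|k|\to\infty$. Compactness of $N$ and $N'$ gives $\|N\bar\epsilon_kN'\|\to0$. Hence $m_1\to1$ in $L^4$, and then $m_2\to0$ in $L^4$.

By Liouville's theorem, $m=(1,0)$ for all $k$. The second equation of (2.1) now gives $v=0$. ∎

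This completes the proof of Theorem 1.1.

## 5. Computation

**Example 5.1.** Let $\Omega=\mathbb D$ and let $v$ be radial. Then $S$ commutes with rotations, so $Sz^k=s_kz^k$ with $|s_k|=1$. Skew-symmetry says that $s_{1-k}=-s_k$. The tensor $\sigma$ is scalar, and
$$\sigma=\frac1{4\pi}\sum_{k\in\mathbb Z}|s_{k+1}-s_k|^2=\frac1\pi+\frac1{2\pi}\sum_{k\ge1}|s_{k+1}-s_k|^2 .$$
The term $1/\pi$ comes from $k=0$, where $s_1=-s_0$ whatever the potential.

**Example 5.2.** For a constant potential $v=E$, separation of variables gives the solutions
$$\big(J_{k-1}(Er)e^{i(k-1)\theta},\ -iJ_k(Er)e^{ik\theta}\big).$$
Hence
$$s_k=\frac{J_{k-1}(E)-iJ_k(E)}{J_{k-1}(E)+iJ_k(E)} .$$
By Theorem 1.1, the conductivity of the clean disk has its unique minimum at the Dirac point $E=0$.

## 6. Two-terminal conductance

### 6.1. Proof of Theorem 1.3

Number the arcs by $j\in\mathbb Z/12$, and let $\chi_j$ be their indicator functions. Put $\omega=e^{i\pi/6}$. Choose a homeomorphism $u$ from $\partial\Omega$ to $\mathbb T$ that takes the $j$-th arc to the arc of length $\pi/6$ centered at $\omega^j$.

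By Lemma 3.1 there is $\alpha\ne0$ with $uS\alpha=-Su\alpha$. Hence $\|[u,S]\|=2$.

The step function $W=\sum_j\omega^j\chi_j$ satisfies $|u-W|\le2\sin(\pi/24)$, so
$$\|[W,S]\|\ \ge\ 2-4\sin\frac\pi{24}.$$
On the other hand,
$$[W,S]=\sum_{d=1}^{11}\ \sum_j(\omega^{j+d}-\omega^j)\,\chi_{j+d}S\chi_j .$$
For fixed $d$, the terms of the inner sum have mutually orthogonal domains and ranges. That sum therefore has norm
$$2\sin\frac{\pi d}{12}\ \max_j\|\chi_{j+d}S\chi_j\| .$$

Let $\tau$ be the largest value of $\|\chi_kS\chi_j\|$ over non-adjacent arcs. Bounding the adjacent blocks by $1$, we obtain
$$2-4\sin\frac\pi{24}\ \le\ 4\sin\frac\pi{12}+2\tau\sum_{d=2}^{10}\sin\frac{\pi d}{12}.$$
This implies $0.44\le14.2\,\tau$. Hence $\tau>1/33$ and $\tau^2>1/1100$. ∎

### 6.2. Reflecting walls

Let $I,J$ be disjoint contacts, and let $Z$ be the rest of the boundary. On $Z$ impose the condition $a=\zeta b$. For $\zeta=0$ this is an ideal absorber. For $|\zeta|=1$ no current crosses $Z$, and $\zeta=\pm i$ are the infinite-mass conditions.

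For $|\zeta|<1$, the transmission matrix from $I$ to $J$ is
$$t(\zeta)=\chi_JS(1-\zeta\chi_ZS)^{-1}\chi_I .$$
It is holomorphic in $\zeta$. It is also a contraction, since unitarity of $S$ gives
$$\|(1-\chi_Z)b\|^2=\|\chi_Ia\|^2-(1-|\zeta|^2)\|\chi_Zb\|^2 .$$
So it has strong radial limits $t(e^{i\phi})$ for almost every $\phi$. The two-terminal conductance with walls of angle $\phi$ is
$$G(\phi)=\|t(e^{i\phi})\|_2^2 .$$

**Lemma 6.1.** $\displaystyle\int_0^{2\pi}G(\phi)\,\frac{d\phi}{2\pi}\ \ge\ T(I,J)$.

*Proof.* For each $\alpha$, the vector $t(0)\alpha$ is the mean of $t(e^{i\phi})\alpha$ over $\phi$. Apply the Cauchy–Schwarz inequality and sum over an orthonormal basis. Since $t(0)=\chi_JS\chi_I$, the claim follows. ∎

*Proof of Corollary 1.4.* Divide the circle of radius $R$ into twelve equal arcs $I_j$. Let $J_j$ be the union of the nine arcs that are neither equal nor adjacent to $I_j$.

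Skew-symmetry gives $T(I_j,I_k)=T(I_k,I_j)$. By Theorem 1.3, every realization of $v$ therefore satisfies
$$\sum_jT(I_j,J_j)\ge\frac2{1100}.$$
By rotation invariance, the twelve terms have the same expectation, which is at least $1/6600$. Lemma 6.1 gives the first assertion.

Rotation invariance also gives $\mathbb E\,\sigma_{11}=\mathbb E\,\sigma_{22}$, so the second assertion follows from Theorem 1.1. ∎
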